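\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand\bproof{\noindent{\it Proof. }}
\newcommand\eproof{\hspace*{\fill}$\Box$\par\vspace{3mm}}
\newcommand\erf[1]{Eq.~(\ref{#1})}
\newcommand\sect[1]{Sect.~\ref{#1}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\NXN{{}_N\mathcal{X}_N}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\io{\bar{\iota}}

\title{{\bf Subfactor realisation\\ of products of modular invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Evans and Pinto that,
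for modular invariants $Z_a$ and $Z_b$ realised by braided inclusions,
$Z_aZ_b^t$ is realised by a braided inclusion and is a sum of
normalised invariants realised by subfactors. An intertwiner for the
braided product of two inclusions is written as a matrix, whose rows
turn out to be intertwiners for one inclusion and whose columns are
intertwiners for the other. The argument uses only the braiding axioms,
the Q-system relations and linear algebra.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The torus partition function of a rational conformal field theory is
described by a modular invariant, that is, a matrix $Z=[Z_{\la,\mu}]$
of non-negative integers commuting with the modular matrices $S$ and
$T$. It is called normalised when $Z_{0,0}=1$. Subfactors are a
systematic source of such matrices. If a type III factor $N$ carries a
non-degenerately braided system of endomorphisms, and $N\subset M$ is
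an inclusion compatible with this system, then each endomorphism $\la$
of the system has two extensions $\al^\pm_\la$ to $M$. This
$\al$-induction was introduced by Longo and Rehren \cite{LR} and
developed by Xu \cite{X} and by B\"ockenhauer and Evans \cite{BE}.
B\"ockenhauer, Evans and Kawahigashi \cite{BEK} showed that the numbers
$\dim\Hom(\al^+_\la,\al^-_\mu)$ form a modular invariant. The
invariants obtained in this way are called sufferable.

Sufferable modular invariants obey fusion rules, a well known example
being $Z_{\rm E_7}^2=Z_{\rm D_{10}}+Z_{\rm E_7}$ for $\mathit{SU}(2)$
at level 16. After a special case had been treated by Evans \cite{E},
Evans and Pinto \cite[Theorem 3.6]{EP} proved that if $Z_a$ and $Z_b$
are sufferable then so is $Z_aZ_b^t$, and that
\begin{equation}
Z_aZ_b^t=\sum_c n_{ab}^c\,Z_c
\label{fusion}
\end{equation}
with non-negative integers $n_{ab}^c$ and normalised sufferable
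invariants $Z_c$. This theorem is our subject. We do not revisit the
examples from quantum doubles to which it is applied in \cite{EP}.

The difficulty lies in computing the invariant of a braided product of
two inclusions. Evans and Pinto identify sectors with bimodules over
Frobenius algebras, by means of a counting theorem, and then quote
Fuchs, Runkel and Schweigert \cite[Proposition 5.3]{FRS}. There $Z$ is
the invariant of a ribbon graph in a three-dimensional topological
field theory. The product formula comes from cutting out a solid torus,
and a separate argument relates the ribbon graph to $\al$-induction.
Fr\"ohlich, Fuchs, Runkel and Schweigert \cite[Section 3]{FFRS} later
encoded $Z$ in an endofunctor and used it to compute the left and right
centres of a product of Frobenius algebras. Kawahigashi
\cite[Theorem 2.6]{K} obtained the fusion rules from a relative tensor
product of Lagrangian Q-systems, using Witt equivalence; the way back to
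inclusions of $N$ is through the theory of the full centre \cite{BKL}.
Most recently, Chinburg and Nikshych
\cite[Lemma 2.3 and Proposition 2.4]{CN} proved a monoidal refinement of
the product formula for all braided fusion categories. They work with
relative tensor products of module categories, and show that a base
change map between adjoint functors is invertible.

Here we solve the intertwining equations directly. The braided product
$M$ of $M_a$ and $M_b$ is generated by these two algebras, and in
suitable bases an element of $M$ is a matrix over $N$. It intertwines
$\al^+_\la$ and $\al^-_\mu$ on $M_a$ exactly when its rows are
intertwiners, and on $M_b$ exactly when its columns are. Counting such
matrices gives $Z_aZ_b$. For the transpose, we observe that passing to
the opposite inclusion exchanges the two sides of a single linear
equation. No topological field theory, module categories, full centres
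or counting of sectors are needed.

The constructions themselves are known. Products and opposites of
algebras are used in \cite{O,FRS,EP}, and obtaining \erf{fusion} from
the central decomposition is the idea of \cite{EP}. The description of
the braided product by two generators, or by an $\al$-induced Q-system,
is found in the work of Bischoff, Kawahigashi, Longo and Rehren
\cite{BKLR,BKLR2}. What we add is the direct computation of the
intertwiner spaces. It is modelled on the textbook proof that the
centre of a tensor product of algebras is the tensor product of their
centres, an analogy already drawn in \cite[Section 1.3]{FFRS}.

The plan is as follows. In \sect{pre} we recall braided inclusions and
$\al$-induction, including the short proofs of the standard facts that
we need. In \sect{ops} we find the invariants of the central summands,
the opposite and the braided product, the main step being Proposition
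\ref{product}. These are combined in Theorem \ref{main}.

\section{Preliminaries}
\label{pre}

Our setting is that of \cite{BEK,EP}. Morphisms are normal, faithful
and unital $*$-homomorphisms. For $\rho,\sigma:A\to B$ we write
$\Hom(\rho,\sigma)$ for the space of $t\in B$ with
$t\rho(x)=\sigma(x)t$ for all $x\in A$.

\subsection{Braided systems and Q-systems}

Let $N$ be a type III factor with separable predual. Let $\NXN$ be a
finite system of inequivalent irreducible endomorphisms of $N$ of finite
index, containing $\id$ (labelled $0$) and closed, up to equivalence,
under conjugation and decomposition of products. Let $\Sigma$ be the set
of finite direct sums from $\NXN$. Thus every $\rho\in\Sigma$ has a
{\it decomposition}, by which we mean a finite family
$s_i\in\Hom(\nu_i,\rho)$ with $\nu_i\in\NXN$,
$s_i^*s_k=\delta_{i,k}$ and $\sum_is_is_i^*=1$.

We fix a non-degenerate braiding, given by unitaries
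$\eps^+(\la,\mu)\in\Hom(\la\mu,\mu\la)$ for $\la,\mu\in\Sigma$, and put
$\eps^-(\la,\mu)=\eps^+(\mu,\la)^*$. These equal $1$ if $\la$ or $\mu$
is $\id$, and for $s\in\Hom(\rho,\sigma)$ they satisfy
\begin{equation}
\begin{aligned}
\eps^\pm(\la,\sigma)\la(s)&=s\,\eps^\pm(\la,\rho),&\quad
\eps^\pm(\la,\rho\sigma)&=\rho(\eps^\pm(\la,\sigma))\,\eps^\pm(\la,\rho),\\
\eps^\pm(\sigma,\la)s&=\la(s)\eps^\pm(\rho,\la),&
\eps^\pm(\rho\sigma,\la)&=\eps^\pm(\rho,\la)\,\rho(\eps^\pm(\sigma,\la)).
\end{aligned}
\label{braid}
\end{equation}

A conjugate of an inclusion $\iota:P\hookrightarrow M$ of von Neumann
algebras is a morphism $\io:M\to P$ together with isometries
$v\in\Hom(\id_P,\io\iota)$ and $\psi\in\Hom(\id_M,\iota\io)$ such that
$v^*\psi=v^*\io(\psi)=1/d$ for some $d>0$. For $P=N$, having a conjugate
is the same as having finite index, and $M$ is then a finite direct sum
of type III factors \cite{L,BKLR}. Let $\theta=\io\iota$ be the dual
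canonical endomorphism and let $w=\io(\psi)$. Then
\begin{equation}
M=P\psi\ \hbox{ freely},\qquad \psi x=\theta(x)\psi\quad(x\in P),\qquad
\psi^2=w\psi.
\label{gen}
\end{equation}
Here ``freely'' means that $x\mapsto x\psi$ is a bijection from $P$ to
$M$; its inverse is $m\mapsto d\,v^*\io(m)$. The isometries
$v\in\Hom(\id,\theta)$ and $w\in\Hom(\theta,\theta^2)$ satisfy
\begin{equation}
w^2=\theta(w)w,\qquad ww^*=\theta(w^*)w,\qquad v^*w=\theta(v^*)w=1/d.
\label{Q}
\end{equation}
Any triple $(\theta,v,w)$ with these properties is called a Q-system on
$P$. The following converse is due to Longo \cite{L}. We recall the
proof since we use it when $P$ is not a factor.

\begin{lemma}
Let $(\theta,v,w)$ be a Q-system on $P$. Then $M=\theta(P)w$ is a von
Neumann subalgebra of $P$, and $\theta:P\to M$ is an inclusion with
Q-system $(\theta,v,w)$ and generator $\psi=w$.
\label{longo}
\end{lemma}

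\bproof
We have $w\theta(x)=\theta^2(x)w$ and $w^2=\theta(w)w$. Moreover
$1=d\,\theta(v^*)w$, and hence $w^*=d\,\theta(v^*w^*)w$. So $M$ is a
$*$-algebra containing $\theta(P)$, and $wm=\theta(m)w$ for $m\in M$.
It is $\sigma$-weakly closed, being the fixed point set of the map
$m\mapsto d\,\theta(v^*m)w$ on $P$. The embedding $M\subset P$, with the
isometries $v$ and $w$, is the required conjugate.
\eproof

\subsection{Induction and sufferable modular invariants}

A finite index inclusion $N\subset M$ is {\it braided} if
$\theta\in\Sigma$. It is a braided subfactor if in addition $M$ is a
factor. For $\la\in\Sigma$, the induced endomorphisms of $M$ are
$\al^\pm_\la=\io^{\,-1}\circ\mathrm{Ad}(\eps^\pm(\la,\theta))\circ\la\circ\io$.
By \erf{braid}, $\mathrm{Ad}(\eps^\pm(\la,\theta))\circ\la$ sends
$\theta(n)$ to $\theta\la(n)$ and $w$ to
$\theta(\eps^\pm(\la,\theta))^*w$. The definition therefore makes sense
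and reads
\begin{equation}
\al^\pm_\la(n)=\la(n)\quad(n\in N),\qquad
\al^\pm_\la(\psi)=\eps^\pm(\la,\theta)^*\psi=\eps^\mp(\theta,\la)\psi.
\label{alpha}
\end{equation}
Testing on $N$ and on $\psi$, with the second line of \erf{braid}, gives
the familiar rules
\begin{equation}
\al^\pm_\rho\al^\pm_\sigma=\al^\pm_{\rho\sigma},\qquad
\Hom(\rho,\sigma)\subset\Hom(\al^\pm_\rho,\al^\pm_\sigma).
\label{functor}
\end{equation}

\begin{lemma}
Let $N\subset M$ and $N\subset\tilde M$ be braided inclusions, and let
$\pi:M\to\tilde M$ be a homomorphism, not necessarily injective, which
is the identity on $N$. Then $\pi\al^\pm_\la=\tilde\al^\pm_\la\pi$.
\label{natural}
\end{lemma}

\bproof
The two sides agree on $N$. By \erf{gen}, $\pi(\psi)=s\tilde\psi$ with
$s\in\Hom(\tilde\theta,\theta)$, and so
$$\tilde\al^\pm_\la\pi(\psi)=\la(s)\eps^\pm(\la,\tilde\theta)^*\tilde\psi
=\eps^\pm(\la,\theta)^*s\tilde\psi=\pi\al^\pm_\la(\psi).$$
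\eproof

\begin{definition}
For a braided inclusion $N\subset M$ and $\la,\mu\in\NXN$, put
$H_{\la,\mu}=\Hom(\al^+_\la,\al^-_\mu)\subset M$ and
$Z_{N\subset M}=[\dim H_{\la,\mu}]$. A matrix of this form is called
sufferable.
\end{definition}

For a braided subfactor, $Z_{N\subset M}$ commutes with $S$ and $T$
\cite[Theorem 5.7]{BEK}, and by Lemma \ref{sum} below the same then
holds for every braided inclusion. This fact entitles us to call these
matrices modular invariants, and has no other role in what follows.

\section{Operations on braided inclusions}
\label{ops}

\subsection{Central summands and the opposite inclusion}

\begin{lemma}
Let $N\subset M$ be a braided inclusion. For each minimal central
projection $p$ of $M$, the inclusion $N\cong Np\subset Mp$ is a braided
subfactor. Its invariant $Z_p$ is normalised, and
$Z_{N\subset M}=\sum_pZ_p$.
\label{sum}
\end{lemma}

\bproof
Choose an isometry $s\in N$ with $ss^*=\io(p)$. Then
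$s^*\io(\cdot)s$ is a conjugate of $N\to Mp$, the two isometries being a
multiple of $s^*v$ and $s^*\psi p$. The dual canonical endomorphism
$s^*\theta(\cdot)s$ is a summand of $\theta$, so it lies in $\Sigma$.
By Lemma \ref{natural} for the maps $m\mapsto mp$, the endomorphism
$\al^\pm_\la$ of $M=\bigoplus_pMp$ is the direct sum of the induced
endomorphisms of the summands. Hence $H_{\la,\mu}$ is the direct sum of
their intertwiner spaces. Finally, $[Z_p]_{0,0}=1$ is the dimension of
the centre of $Mp$.
\eproof

\begin{lemma}
Let $N\subset M$ be a braided inclusion with Q-system $(\theta,v,w)$,
and put $\eps=\eps^+(\theta,\theta)$. Then $(\theta,v,\eps w)$ is a
Q-system, and its inclusion $N\subset M^{\rm opp}$ satisfies
$Z_{N\subset M^{\rm opp}}=Z_{N\subset M}^t$.
\label{opposite}
\end{lemma}

\bproof
Put $\tilde w=\eps w$. Taking $s=\eps$, $v$ and $w$ in \erf{braid}, we
get $u:=\eps\theta(\eps)\eps=\theta(\eps)\eps\theta(\eps)$ and
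$$v^*\eps=\theta(v^*),\qquad \theta(v^*)\eps=v^*,\qquad
\tilde w=u\theta(w)\eps^*,\qquad \theta(\tilde w)=uw\eps^*.$$
Hence $v^*\tilde w=\theta(v^*)\tilde w=1/d$,
$\tilde w^2=u\theta(w)w=uw^2=\theta(\tilde w)\tilde w$ and
$\theta(\tilde w^*)\tilde w=\eps w^*\theta(w)\eps^*=\tilde w\tilde w^*$.
So we have a Q-system.

An element $t=n\psi$ of $M$ intertwines $\al^\pm_\la$ and $\al^\mp_\mu$
on $N$ if and only if $n\in\Hom(\theta\la,\mu)$. For such $n$ put
$n_\pm=n\,\theta(\eps^\pm(\theta,\la))$. By Eqs.\ (\ref{alpha}),
(\ref{gen}) and (\ref{braid}),
$$t\,\al^\pm_\la(\psi)=n_\mp w\psi,\qquad
\al^\mp_\mu(\psi)\,t=\eps^\pm(\theta,\mu)\theta(n)w\psi
=n_\pm\eps^{\pm1}w\psi.$$
Thus $\Hom(\al^\pm_\la,\al^\mp_\mu)$ is isomorphic to the space of
$n\in\Hom(\theta\la,\mu)$ with $n_\mp w=n_\pm\eps^{\pm1}w$. For $M$ and
the upper signs, this equation is $n_-w=n_+\eps w$. For $M^{\rm opp}$
and the lower signs, it is $n_+\eps w=n_-w$, which is the same. So
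$[Z_{N\subset M}]_{\la,\mu}$ is the dimension of
$\Hom(\al^-_\la,\al^+_\mu)$ in $M^{\rm opp}$, and on taking adjoints
this is $[Z_{N\subset M^{\rm opp}}]_{\mu,\la}$.
\eproof

\subsection{Intertwiners for the braided product}

Let $N\subset M_a$ and $N\subset M_b$ be braided inclusions, whose data
we label by $a$ and $b$. Induce $\theta_b$ to $M_a$. By
\erf{functor}, $(\al^-_{\theta_b},v_b,w_b)$ is a Q-system on $M_a$, since
the relations (\ref{Q}) already hold in $N$. The {\it braided product} is
the algebra $M=\al^-_{\theta_b}(M_a)w_b$ provided by Lemma \ref{longo}.

The morphism $\al^-_{\theta_b}$ embeds $M_a$ in $M$. The morphism $\io_b$
embeds $M_b$ in $M$, sending $\psi_b$ to the generator $w_b$. These
embeddings agree on $N$, and from now on we suppress them and regard
$M_a$ and $M_b$ as subalgebras of $M$. Composing the conjugates of
$N\subset M_a$ and $M_a\subset M$ gives a conjugate of $N\subset M$,
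with isometries $\theta_a(v_b)v_a$ and $\psi_a\psi_b$. The dual canonical
endomorphism is $\io_a\al^-_{\theta_b}\iota_a=\theta_a\theta_b$, so
$N\subset M$ is braided. By Lemma \ref{natural}, its $\al$-inductions
restrict to those of $M_a$ and $M_b$, and we use the same symbols for
all three.

For the inclusion $M_a\subset M$, \erf{gen} says that
\begin{equation}
M=M_a\psi_b\ \hbox{ freely},\qquad
\psi_bx=\al^-_{\theta_b}(x)\psi_b\quad(x\in M_a).
\label{exa}
\end{equation}
Taking $x=\psi_a$ gives
$\psi_b\psi_a=\eps^+(\theta_a,\theta_b)\psi_a\psi_b$, which can also be
written $\psi_a\psi_b=\al^+_{\theta_a}(\psi_b)\psi_a$. In particular
$M=N\psi_a\psi_b=N\psi_b\psi_a$ freely, and we obtain the mirror
statement
\begin{equation}
M=M_b\psi_a\ \hbox{ freely},\qquad
\psi_ay=\al^+_{\theta_a}(y)\psi_a\quad(y\in M_b).
\label{exb}
\end{equation}

\begin{proposition}
For $\la,\mu\in\NXN$, multiplication in the braided product $M$ gives an
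isomorphism
$$\bigoplus_{\nu\in\NXN}H^b_{\nu,\mu}\otimes H^a_{\la,\nu}
\longrightarrow H_{\la,\mu}.$$
In particular $Z_{N\subset M}=Z_aZ_b$.
\label{product}
\end{proposition}

\bproof
Take decompositions $s_i\in\Hom(\nu_i,\theta_a\la)$, $i\in I$, and
$s_j\in\Hom(\nu_j,\theta_b\mu)$, $j\in J$, with $I$ and $J$ disjoint,
and put
$$\xi_i=s_i^*\psi_a\in M_a,\qquad \eta_j=\psi_b^*s_j\in M_b.$$
For $y\in M_b$ we have $y\psi_a=\sum_i(ys_i)\xi_i$, and by \erf{exb} no
other coefficients in $M_b$ give this element. So the $\xi_i$ are a
basis of $M$ as a left $M_b$-module, and of $M_a$ as a left $N$-module.
Similarly, by the adjoint of \erf{exa}, the $\eta_j$ are a basis of $M$
as a right $M_a$-module, and of $M_b$ as a right $N$-module. By Eqs.\
(\ref{functor}), (\ref{exa}) and (\ref{exb}),
\begin{equation}
\begin{aligned}
\xi_i\,\al^+_\la(y)&=s_i^*\al^+_{\theta_a\la}(y)\psi_a
=\al^+_{\nu_i}(y)\,\xi_i&\qquad&(y\in M_b),\\
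\al^-_\mu(x)\,\eta_j&=\psi_b^*\al^-_{\theta_b\mu}(x)s_j
=\eta_j\,\al^-_{\nu_j}(x)&&(x\in M_a).
\end{aligned}
\label{slide}
\end{equation}

Every $t\in M$ is uniquely of the form $t=\sum_{j,i}\eta_jt_{ji}\xi_i$
with $t_{ji}\in N$. We identify the rows of the matrix $[t_{ji}]$ with
the elements $R_j=\sum_it_{ji}\xi_i$ of $M_a$, and its columns with the
elements $C_i=\sum_j\eta_jt_{ji}$ of $M_b$. For $x\in M_a$ and
$y\in M_b$, \erf{slide} gives
\begin{align*}
t\,\al^+_\la(x)-\al^-_\mu(x)\,t
&=\sum_j\eta_j\big(R_j\,\al^+_\la(x)-\al^-_{\nu_j}(x)\,R_j\big),\\
t\,\al^+_\la(y)-\al^-_\mu(y)\,t
&=\sum_i\big(C_i\,\al^+_{\nu_i}(y)-\al^-_\mu(y)\,C_i\big)\xi_i.
\end{align*}
The brackets lie in $M_a$ and $M_b$ respectively, so either sum vanishes
only if all its brackets do. Since $M_a$ and $M_b$ generate $M$,
\begin{equation}
t\in H_{\la,\mu}\iff
R_j\in H^a_{\la,\nu_j}\hbox{ for all }j\ \hbox{ and }\
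C_i\in H^b_{\nu_i,\mu}\hbox{ for all }i.
\label{rowcol}
\end{equation}

If $\sum_in_i\xi_i\in H^a_{\la,\nu}$ with $n_i\in N$, then \erf{slide}
for $y\in N$ shows that $n_i\in\Hom(\nu_i,\nu)$. So $n_i$ is a scalar,
and is zero unless $\nu_i=\nu$. Thus $H^a_{\la,\nu}$ lies in the complex
span of $\{\xi_i:\nu_i=\nu\}$, and likewise $H^b_{\nu,\mu}$ lies in the
complex span of $\{\eta_j:\nu_j=\nu\}$. Hence \erf{rowcol} says that
$[t_{ji}]$ is a block diagonal complex matrix, with one rectangular
block for each $\nu$, and that this block has its rows in
$H^a_{\la,\nu}$ and its columns in $H^b_{\nu,\mu}$. The complex matrices
with rows in a subspace $U$ and columns in a subspace $V$ form the space
$V\otimes U$, and the result follows.
\eproof

\subsection{The fusion rules}

\begin{theorem}[Evans--Pinto]
Suppose that braided inclusions $N\subset M_a$ and $N\subset M_b$, where
$M_a$ and $M_b$ need not be factors, produce the modular invariants $Z_a$
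and $Z_b$. Then $Z_aZ_b^t$ is sufferable, and is a finite sum of
normalised sufferable modular invariants.
\label{main}
\end{theorem}

\bproof
Let $M$ be the braided product of $M_a$ and $M_b^{\rm opp}$. By Lemma
\ref{opposite} and Proposition \ref{product},
$Z_{N\subset M}=Z_aZ_b^t$. By Lemma \ref{sum}, this matrix is the sum of
the normalised invariants $Z_p$ of the braided subfactors $N\subset Mp$.
\eproof

\begin{corollary}
The integral span of the normalised sufferable modular invariants is a
unital ring, closed under transposition. In \erf{fusion} one can take
for $n_{ab}^c$ the number of minimal central projections $p$ of $M$ with
$Z_p=Z_c$.
\end{corollary}

\begin{remark}{\rm
Unwinding the construction, $Z_aZ_b^t$ is realised inside $M_a$ by the
inclusion
$$\theta_b(N)\ \subset\ \al^-_{\theta_b}(M_a)\,\eps^+(\theta_b,\theta_b)\,w_b.$$
The proofs of Lemmas \ref{sum} and \ref{opposite} and of Proposition
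\ref{product} use neither the non-degeneracy of the braiding nor the
finiteness of $\NXN$. Apart from the reference to modular invariance,
Theorem \ref{main} therefore holds for every braided system. The matrix
products make sense in that generality because $H_{\la,\nu}=0$ unless
$\nu$ occurs in $\theta\la$.}
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BKL} Bischoff, M., Kawahigashi, Y., Longo, R.:
{\sl Characterization of 2D rational local conformal nets and its
boundary conditions: the maximal case.}
Doc.\ Math.\ {\bf 20}, 1137--1184 (2015)

\bibitem{BKLR} Bischoff, M., Kawahigashi, Y., Longo, R., Rehren, K.-H.:
{\sl Tensor categories and endomorphisms of von Neumann algebras (with
applications to quantum field theory).}
SpringerBriefs in Mathematical Physics {\bf 3} (2015), arXiv:1407.4793

\bibitem{BKLR2} Bischoff, M., Kawahigashi, Y., Longo, R., Rehren, K.-H.:
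{\sl Phase boundaries in algebraic conformal QFT.}
Commun.\ Math.\ Phys.\ {\bf 342}, 1--45 (2016)

\bibitem{BE} B\"ockenhauer, J., Evans, D.E.:
{\sl Modular invariants, graphs and $\alpha$-induction for nets of
subfactors I.} Commun.\ Math.\ Phys.\ {\bf 197}, 361--386 (1998)

\bibitem{BEK} B\"ockenhauer, J., Evans, D.E., Kawahigashi, Y.:
{\sl On $\alpha$-induction, chiral generators and modular invariants for
subfactors.} Commun.\ Math.\ Phys.\ {\bf 208}, 429--487 (1999)

\bibitem{CN} Chinburg, R., Nikshych, D.:
{\sl Grothendieck rings of module categories: localizations, strata, and
radicals.} Preprint (2026), arXiv:2610.07611

\bibitem{E} Evans, D.E.:
{\sl Fusion rules of modular invariants.}
Rev.\ Math.\ Phys.\ {\bf 14}, 709--731 (2002)

\bibitem{EP} Evans, D.E., Pinto, P.R.:
{\sl Subfactor realisation of modular invariants.}
Commun.\ Math.\ Phys.\ {\bf 237}, 309--363 (2003), arXiv:math/0309174

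\bibitem{FFRS} Fr\"ohlich, J., Fuchs, J., Runkel, I., Schweigert, C.:
{\sl Correspondences of ribbon categories.}
Adv.\ Math.\ {\bf 199}, 192--329 (2006)

\bibitem{FRS} Fuchs, J., Runkel, I., Schweigert, C.:
{\sl TFT construction of RCFT correlators I: Partition functions.}
Nucl.\ Phys.\ B {\bf 646}, 353--497 (2002)

\bibitem{K} Kawahigashi, Y.:
{\sl A relative tensor product of subfactors over a modular tensor
category.} Lett.\ Math.\ Phys.\ {\bf 107} (2017), arXiv:1612.03549

\bibitem{L} Longo, R.:
{\sl A duality for Hopf algebras and for subfactors I.}
Commun.\ Math.\ Phys.\ {\bf 159}, 133--150 (1994)

\bibitem{LR} Longo, R., Rehren, K.-H.:
{\sl Nets of subfactors.} Rev.\ Math.\ Phys.\ {\bf 7}, 567--597 (1995)

\bibitem{O} Ostrik, V.:
{\sl Module categories, weak Hopf algebras and modular invariants.}
Transform.\ Groups {\bf 8}, 177--206 (2003)

\bibitem{X} Xu, F.:
{\sl New braided endomorphisms from conformal inclusions.}
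Commun.\ Math.\ Phys.\ {\bf 192}, 349--403 (1998)

\end{thebibliography}

\end{document}
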